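\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calU}{\mathcal U}
\newcommand{\calW}{\mathcal W}
\newcommand{\frakD}{\mathfrak D}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
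\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Lat}{\operatorname{Lat}}

\begin{document}
\title{Hyperreflexivity of Model Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Arveson's distance estimate for algebras associated with a Hilbert space contraction and settle two questions: (a) {\it For which inner functions $\theta$ is the compressed shift $S(\theta)$ hyperreflexive?} (b) {\it When is the commutant of a contraction with finite defect indices, whose spectrum is not the whole disk, hyperreflexive?} The answer to (b) is: exactly when the contraction is similar to a normal operator. Accordingly, the functions in (a) are the interpolating Blaschke products, and we determine the distance constant of $S(\theta)$ up to a logarithmic factor. We also show that a Jordan operator $S(\theta_1)\oplus S(\theta_2)\oplus\cdots$ is hyperreflexive if and only if $\theta_1/\theta_2$ is an interpolating Blaschke product. An example shows that the finite rank of the defect in (b) cannot be replaced by any rate of decay of its eigenvalues.
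\end{abstract}

\subjclass[2020]{47A15, 47A45, 47L45, 30J05}
\keywords{Hyperreflexivity, model spaces, contractions, interpolating sequences}

\maketitle

\section{Introduction}
This paper deals with hyperreflexivity, a quantitative form of reflexivity which originates in Arveson's distance formula for nest algebras \cite{a}. An operator algebra is reflexive if it contains every operator that preserves its invariant subspaces. It is hyperreflexive if, with a linear estimate, every operator that almost preserves these subspaces is close to the algebra. Examples are the commutant of a normal operator \cite{c}, the algebra generated by the unilateral shift \cite{d}, and all reflexive algebras of finite dimension \cite{mp}.

Our first goal is to decide which of the standard models for contractions have this property. For reflexivity the answer has long been known. Extending the theorem of Deddens and Fillmore on matrices \cite{df}, Bercovici, Foia\c s, and Sz.-Nagy \cite{bfs} proved that a $C_0$-contraction with Jordan model $S(\theta_1)\oplus S(\theta_2)\oplus\cdots$ is reflexive if and only if the compressed shift $S(\theta_1/\theta_2)$ is. Kapustin \cite{k} then showed that $S(\theta)$ is reflexive if and only if the zeros of $\theta$ are simple and its singular measure vanishes on all Beurling--Carleson sets. Much less is known about hyperreflexivity. One obstacle is that it is not preserved by quasisimilarity \cite{z,bbz}, so that the usual reduction to the Jordan model is unavailable. The work closest to ours is that of Bessonov, Bra\v ci\v c, and Zajac \cite{bbz}. They constructed a Blaschke product $B$ for which $S(B)$ is reflexive but not hyperreflexive, and they gave a sufficient condition for the hyperreflexivity of $S(B)$. To our knowledge, the problem of characterizing the hyperreflexive compressed shifts has remained open, including the question whether $\theta$ may have a singular factor. Here we solve this problem, and also the corresponding problem for all Jordan operators.

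Our second goal is to treat commutants of contractions with arbitrary finite defect indices. If the spectrum does not fill the disk, then hyperreflexivity of the commutant turns out to be equivalent to similarity to a normal operator. For the same class of contractions, Benamara and Nikolski \cite{bn} characterized similarity to a normal operator by linear growth of the resolvent. Our proof does not use their test.

The remainder of the Introduction fixes the notation and states the results. Section \ref{s:general} contains general facts on distance constants and a compactness result for matrices. Contractions with finite defect indices are treated in Section \ref{s:finite}, and compressed shifts and Jordan operators in Section \ref{s:jordan}. In Section \ref{s:example} we construct the example with infinite defect. The classical results that we use are stated in two appendices.

\subsection{Terminology and notation}
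Hilbert spaces are complex and, apart from one ultrapower, separable. We write $L(\calH)$ for the bounded operators on $\calH$ and $P_M$ for the orthogonal projection onto a closed subspace $M$. Let $\calA\subset L(\calH)$ be a weakly closed unital algebra and $\Lat\calA$ its lattice of closed invariant subspaces. For $X\in L(\calH)$ put
\begin{align*}
\beta(X,\calA)&:=\sup\{\|(I-P_M)XP_M\| : M\in\Lat\calA\}\\
&\phantom{:}=\sup\{|\ip{Xx}{y}| : \|x\|,\|y\|\le 1,\ y\perp\calA x\}.
\end{align*}
The algebra is {\em hyperreflexive} if there is $K\ge1$ such that $\dist(X,\calA)\le K\beta(X,\calA)$ for all $X$. The least such $K$ is the {\em distance constant} $\kappa(\calA)$. If there is none, we set $\kappa(\calA)=\infty$.

For $T\in L(\calH)$ let $\{T\}'$ be the commutant of $T$ and $\calW(T)$ the weakly closed unital algebra generated by $T$. The members of $\Lat\{T\}'$ are the {\em hyperinvariant} subspaces. We put $\kappa(T):=\kappa(\calW(T))$ and call $T$ hyperreflexive if $\kappa(T)<\infty$. The {\em defect indices} of a contraction $T$ are the ranks of $I-T^*T$ and $I-TT^*$.

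We denote by $\D$ the open unit disk and by $\T$ the unit circle with normalized arc length measure. For $w\in\D$ let
$$
b_w(z):=\frac{z-w}{1-\ol wz},\qquad k_w(z):=\frac{(1-|w|^2)^{1/2}}{1-\ol wz},\qquad\rho(z,w):=|b_w(z)|.
$$
Inner functions that differ by a constant factor are identified, $\vphi\wedge\psi$ is the greatest common inner divisor, and $\wt u(z):=\ol{u(\ol z)}$. For inner $\theta$ let $K_\theta:=H^2\ominus\theta H^2$ and $P_\theta:=P_{K_\theta}$. The {\em compressed shift} is the operator $S(\theta)f:=P_\theta(zf)$ on $K_\theta$. A {\em Jordan operator} is a sum $\bigoplus_{i\ge1}S(\theta_i)$ in which $\theta_{i+1}$ divides $\theta_i$ for all $i$; the value $\theta_i=1$ is allowed. A Blaschke product $B$ is {\em interpolating} if
$$
\delta(B):=\inf\{|(B/b_\la)(\la)| : B(\la)=0\}>0.
$$
We regard $B=1$ as interpolating, with $\delta(1)=\kappa(S(1))=1$.

\subsection{Summary of the main results}
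The first result is proved as Theorem \ref{t:main} below.

\begin{thm}\label{t:A}
Let $T$ be a contraction with finite defect indices and $\sigma(T)\ne\ol\D$. Then $\{T\}'$ is hyperreflexive if and only if $T$ is similar to a normal operator.
\end{thm}

The new part is the necessity. Both hypotheses are needed. The unilateral shift has finite defect indices and a hyperreflexive commutant \cite{d}, so the spectral condition cannot be dropped. By Theorem \ref{t:example}, the conclusion can fail for a cyclic $C_0$-contraction for which the eigenvalues of $I-T^*T$ decay as fast as we please.

The second result combines Theorems \ref{t:scalar} and \ref{t:jordan}. Its two parts correspond to the reflexivity criteria of \cite{k} and \cite{bfs}, respectively.

\begin{thm}\label{t:B}\
\begin{itemize}
\item[(a)] The operator $S(\theta)$ is hyperreflexive if and only if $\theta$ is an interpolating Blaschke product. In this case, with $\delta=\delta(\theta)$ and an absolute constant $C$,
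$$
\frac1{5\delta}\,\le\,\kappa(S(\theta))\,\le\,\frac C\delta\log\frac e\delta.
$$
\item[(b)] Every Jordan operator $J=\bigoplus_{i\ge1}S(\theta_i)$ satisfies
$$
\tfrac12\,\kappa(S(\theta_1/\theta_2))\,\le\,\kappa(J)\,\le\,23\,\kappa(S(\theta_1/\theta_2)).
$$
\end{itemize}
\end{thm}

Thus the phenomenon found in \cite{bbz} occurs for {\em every} Blaschke product with simple zeros that is not interpolating. Moreover, none of Kapustin's reflexive operators with a singular factor is hyperreflexive.

\section{Distance constants of commutants}\label{s:general}
We start with some standard facts; for (c) compare \cite{c}.

\begin{lem}\label{l:basic}
Let $\calA\subset L(\calH)$ be a weakly closed unital algebra.
\begin{itemize}
\item[(a)] If $V$ is invertible, then $\kappa(V\calA V^{-1})\le\|V\|^2\|V^{-1}\|^2\kappa(\calA)$.
\item[(b)] Let $P_i$ be orthogonal projections with sum $I$ which commute with $\calA$, and let $X_0=\sum_iP_iXP_i$. Then $\|X-X_0\|\le2\beta(X,\calA)$ and $\beta(X_0,\calA)\le\beta(X,\calA)$.
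\item[(c)] If $T$ is normal, then $\kappa(\{T\}')\le2$.
\item[(d)] For all operators $T_1,T_2$ we have $\kappa(\{T_1\}')\le\kappa(\{T_1\oplus T_2\}')$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Conjugation by $V$ changes each of $\dist$ and $\beta$ by a factor of at most $\|V\|\|V^{-1}\|$.

(b), (c) If an orthogonal projection $P$ commutes with $\calA$ and $U=2P-I$, then
$$
\|X-UXU\|=2\|PX-XP\|\le2\beta(X,\calA),\qquad\beta(UXU,\calA)=\beta(X,\calA).
$$
For (b), average $UXU$ over $U=\sum_i\pm P_i$. For (c), let $P$ run through the spectral projections of $T$. The operators $U$ form an abelian group. Averaging with an invariant mean gives an operator that commutes with all $P$, and hence with $T$.

(d) A hyperinvariant subspace of $T_1\oplus T_2$ has the form $M_1\oplus M_2$ with $M_1$ hyperinvariant for $T_1$. So $\beta(X\oplus0,\{T_1\oplus T_2\}')\le\beta(X,\{T_1\}')$. It remains to note that the upper left corner of an element of $\{T_1\oplus T_2\}'$ belongs to $\{T_1\}'$.
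\end{proof}

Next we prove a uniform version of Theorem \ref{t:A} for matrices of a fixed size. In dimension two the distance constant was computed by Tosaka \cite{t}. We use the closed orbit lemma \cite[Prop.\ I.1.8]{bo}: if $O$ is an orbit of an algebraic group acting on a variety, then every other orbit in the Zariski closure of $O$ has strictly smaller dimension.

\begin{prop}\label{p:matrices}
For $n\ge1$ and $K<\infty$ there is a constant $C(n,K)$ with the following property. If $A\in L(\C^n)$ and $\kappa(\{A\}')\le K$, then $V^{-1}AV$ is diagonal for some $V$ with $\|V\|\|V^{-1}\|\le C(n,K)$.
\end{prop}
\begin{proof}
Fix a Jordan basis for $A$. Each hyperinvariant subspace splits along the Jordan blocks and is therefore spanned by basis vectors. Hence $\beta(X,\{A\}')=0$ for every $X$ that is diagonal in this basis. All such $X$ must commute with $A$, so $A$ is diagonalizable.

Suppose that $\kappa(\{A_k\}')\le K$, while the least condition number of a matrix diagonalizing $A_k$ tends to infinity. Passing to a subsequence, we may assume that the number $r$ and the dimensions $n_j$ of the eigenspaces $E^k_1,\ldots,E^k_r$ of $A_k$ do not depend on $k$. Then $\{A_k\}'$ has dimension $\nu=\sum_jn_j^2$, and its invariant subspaces are the spaces $E_s^k=\sum_{j\in s}E^k_j$, $s\subset\{1,\ldots,r\}$. The tuples $\xi_k=(E^k_s)_s$ belong to a single $GL_n(\C)$-orbit $O$ in a product of Grassmannians, and $\dim O=n^2-\nu$. We may assume that $\xi_k\to\xi=(E_s)_s$. Let $\calB$ be the algebra of all matrices leaving every $E_s$ invariant.

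If $\dim\calB>\nu$, choose $X_k\in\calB$ of Hilbert--Schmidt norm one and orthogonal to $\{A_k\}'$. Then $\dist(X_k,\{A_k\}')\ge n^{-1/2}$, whereas $\beta(X_k,\{A_k\}')\to0$ because $\xi_k\to\xi$. This is impossible. So the orbit of $\xi$ has dimension $n^2-\dim\calB\ge\dim O$, and the closed orbit lemma gives $\xi\in O$. In particular, $\C^n$ is the direct sum of $E_{\{1\}},\ldots,E_{\{r\}}$. Let the columns of $V_k$ consist of orthonormal bases of $E^k_1,\ldots,E^k_r$. Then $V_k$ diagonalizes $A_k$, and a subsequence of $(V_k)$ converges to an invertible matrix. This contradicts the choice of $(A_k)$.
\end{proof}

The dependence on $n$ cannot be removed; see Lemma \ref{l:basis}.

\section{Contractions with finite defect indices}\label{s:finite}
Until Theorem \ref{t:main}, let $T$ be a completely non-unitary contraction on $\calH\ne\{0\}$ with finite defect indices and $\sigma(T)\ne\ol\D$. We represent it on the model space $\calH=\calK\ominus\calG$ of Appendix \ref{ap:model}. Its characteristic function $\Theta$ is an $N\times N$ matrix function with $d:=\det\Theta\not\equiv0$.

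Let $d=d_{\rm i}d_{\rm o}$ be the inner-outer factorization, and let $d_1$ be the greatest common inner divisor of $d_{\rm i}$ and the entries of the adjugate matrix $\adj\Theta$. With $m:=d_{\rm i}/d_1$ and $\Omega:=(\adj\Theta)/d_1$ we have
\begin{equation}\label{e:Omega}
\Omega\Theta=\Theta\Omega=md_{\rm o}I,
\end{equation}
and no nonconstant inner function divides both $m$ and all entries of $\Omega$.

We attach subspaces of $\calH$ to the factors of $md_{\rm o}$. Let $U$ denote multiplication by $z$ on $L^2(\T)$. For an inner divisor $\vphi$ of $m$ and a Borel set $\sigma\subset\T$ put
\begin{align*}
R(\vphi)&:=\bigvee_{TY=YS(m)}Y\ker\vphi(S(m)),&
Q(\vphi)&:=\bigvee_{XT=S(m)X}X^*\ker\vphi(S(m))^*,\\
R(\sigma)&:=\bigvee_{TY=YU}YL^2(\sigma),&
Q(\sigma)&:=\bigvee_{XT=UX}X^*L^2(\sigma).
\end{align*}
The closed spans are taken over all bounded operators satisfying the indicated relations. Recall that $\ker\vphi(S(m))=K_m\ominus K_{m/\vphi}$ and $\ker\vphi(S(m))^*=K_\vphi$. Let $o_\sigma$ be the outer function with modulus $|d|$ on $\sigma$ and $1$ on $\T\setminus\sigma$.

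Let $\frakD$ be the set of all pairs $p=(\vphi,\sigma)$, and define
$$
f_p:=\vphi o_\sigma,\qquad R(p):=R(\vphi)\vee R(\sigma),\qquad Q(p):=Q(\vphi)\vee Q(\sigma).
$$
For $q=(\psi,\tau)\in\frakD$ set $p\wedge q:=(\vphi\wedge\psi,\sigma\cap\tau)$ and $q^c:=(m/\psi,\T\setminus\tau)$. Clearly,
\begin{equation}\label{e:monotone}
R(p\wedge q)\subset R(p)\cap R(q),\qquad Q(p\wedge q)\subset Q(p)\cap Q(q).
\end{equation}
Since $\vphi$ divides $m$, it divides $(\vphi\wedge\psi)(\vphi\wedge(m/\psi))$. Therefore
\begin{equation}\label{e:split}
|f_{p\wedge q}|\,|f_{p\wedge q^c}|\le|f_p|\le1\quad\text{on }\D.
\end{equation}

\begin{lem}\label{l:dichotomy}
For each hyperinvariant subspace $M$ of $T$ there is $q\in\frakD$ such that $R(q)\subset M$ and $Q(q^c)\perp M$.
\end{lem}
\begin{proof}
Let $M_1\subset K_m$ be the closed span of the spaces $XM$ with $XT=S(m)X$. It is invariant under $S(m)$. By Beurling's theorem, $M_1=K_m\ominus K_{m/\psi}$ for some divisor $\psi$ of $m$. Hence $Q(m/\psi)\perp M$. If $TY=YS(m)$, then each product $YX$ commutes with $T$, so that $YM_1\subset M$. Hence $R(\psi)\subset M$.

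Similarly, the closed span of the spaces $XM$ with $XT=UX$ is invariant under multiplication by $L^\infty(\T)$, and so it equals $L^2(\tau)$ for some $\tau$. The same reasoning gives $Q(\T\setminus\tau)\perp M$ and $R(\tau)\subset M$. Take $q=(\psi,\tau)$.
\end{proof}

The next lemma says that $R(p)$ and $Q(p)$ contain approximate eigenvectors of $T$ and $T^*$ at the points where $f_p$ is small.

\begin{lem}\label{l:small}
Let $p\in\frakD$ and $w\in\D$, and assume that $\eps:=|f_p(w)|^{1/(2N)}\le1/4$. Then there are unit vectors $y\in R(p)$ and $x\in Q(p)$ with
$$
\|b_w(T)y\|\le4\eps\qquad\text{and}\qquad\|b_w(T)^*x\|\le4\eps.
$$
\end{lem}
\begin{proof}
Let $p=(\vphi,\sigma)$. Then $|\vphi(w)|\le\eps^N$ or $|o_\sigma(w)|\le\eps^N$. The characteristic function of $T^*$ is $\Theta(\ol z)^*$. Moreover, $S(m)^*$ is unitarily equivalent to $S(\wt m)$, and $U^*$ is unitarily equivalent to $U$ via $z\mapsto\ol z$. Thus, replacing $T,m,\vphi,\sigma,w$ by $T^*,\wt m,\wt\vphi,\{\ol z:z\in\sigma\},\ol w$ interchanges the spaces $R$ and $Q$ and preserves $|\vphi(w)|$ and $|o_\sigma(w)|$. In each of the two cases it therefore suffices to find one of the two vectors.

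\smallskip
{\it Case 1: $|\vphi(w)|\le\eps^N$.} The space $Q(\vphi)$ is $T^*$-invariant, and $A:=T^*|_{Q(\vphi)}$ is annihilated by $\wt\vphi$. We claim that $\wt\vphi$ is the minimal function of $A$. Define
$$
X_j:\calK\to K_m,\qquad X_j(f\oplus g):=P_m\big((\Omega f)_j\big),\qquad j=1,\ldots,N.
$$
By \eqref{e:Omega}, $X_j$ vanishes on $\calG$, and so $X_jT=S(m)X_j$ on $\calH$. Let $u$ be inner with $\wt u(A)=0$. Then $u(T)^*$ vanishes on $Q(\vphi)$, whence $P_\vphi X_ju(T)=0$. We apply this to $P_\calH(e_k\oplus0)$, where $e_1,\ldots,e_N$ is the standard basis of $\C^N$, and obtain $P_\vphi(u\Omega_{jk})=0$ for all $j,k$. As $\vphi$ divides $m$, it has no nonconstant divisor in common with all the $\Omega_{jk}$. So $\vphi$ divides $u$, and the claim follows.

In particular, $Q(\vphi)\ne\{0\}$. Since $I-A^*A$ is a compression of $I-TT^*$, its rank is at most $N$. Lemma \ref{l:C0}, applied at the point $\ol w$, yields a unit vector $x\in Q(\vphi)$ with $\|b_w(T)^*x\|=\|b_{\ol w}(A)x\|\le\eps$.

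\smallskip
{\it Case 2: $|o_\sigma(w)|\le\eps^N$.} Here $\eps>0$. The weight $I-\chi_\sigma\Delta^2$ equals $\Theta^*\Theta$ on $\sigma$ and $I$ elsewhere. By Theorem \ref{t:wm} it equals $F^*F$ for an outer matrix function $F$ with $|\det F|=|o_\sigma|$ on $\D$. For $g\in L^2(\C^N)$, computing the distance to $\calG$ gives
\begin{equation}\label{e:quotient}
\|P_\calH(0\oplus\chi_\sigma\Delta g)\|^2=\inf_{h\in H^2(\C^N)}\big(\|Fh\|^2+\|\chi_\sigma\Delta(g-h)\|^2\big).
\end{equation}
Choose a unit vector $e\in\C^N$ with $\|F(w)e\|\le\eps$, and choose $u_n\in H^2(\C^N)$ with $Fu_n\to k_wF(w)e$. Since $F(w)$ is invertible, $u_n(w)\to k_w(w)e$. Rescaling $u_n$ for large $n$, we find $u\in H^2(\C^N)$ with
$$
(1-|w|^2)^{1/2}\|u(w)\|=1\qquad\text{and}\qquad\|Fu\|\le2\eps.
$$
Put $v:=\ol{b_w}u$ and $y:=P_\calH(0\oplus\chi_\sigma\Delta v)$. The operators $Y_kg:=P_\calH(0\oplus g\Delta e_k)$, $g\in L^2(\T)$, satisfy $TY_k=Y_kU$. Hence $y=\sum_kY_k(\chi_\sigma v_k)\in R(\sigma)$. We have $b_w(T)y=P_\calH(0\oplus\chi_\sigma\Delta u)$, so \eqref{e:quotient} with $g=h=u$ shows that $\|b_w(T)y\|\le2\eps$.

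On the other hand, $\dist(v,H^2(\C^N))=\dist(u,b_wH^2(\C^N))=1$. For every $h\in H^2(\C^N)$ we thus have
\begin{align*}
1\le\|v-h\|&=\big(\|F(v-h)\|^2+\|\chi_\sigma\Delta(v-h)\|^2\big)^{1/2}\\
&\le\|Fv\|+\big(\|Fh\|^2+\|\chi_\sigma\Delta(v-h)\|^2\big)^{1/2}.
\end{align*}
By \eqref{e:quotient}, $\|y\|\ge1-2\eps\ge1/2$. So $y/\|y\|$ is the required vector.
\end{proof}

We now come to the central step. It produces rank-one operators which almost preserve all hyperinvariant subspaces but stay away from the commutant.

\begin{prop}\label{p:nolimit}
If $\{T\}'$ is hyperreflexive, then there is $c>0$ such that
\begin{equation}\label{e:dense}
\max\{|m(z)d_{\rm o}(z)| : \rho(z,w)\le1/2\}\ge c\qquad\text{for all }w\in\D.
\end{equation}
\end{prop}
\begin{proof}
Suppose not. By Vitali's theorem there are automorphisms $\gamma_n$ of $\D$ such that $(md_{\rm o})\circ\gamma_n\to0$ on $\D$. Fix a free ultrafilter $\calU$ on $\N$. For each sequence $\mathbf p=(p_n)$ in $\frakD$, the function $\lim_\calU f_{p_n}\circ\gamma_n$ is analytic on $\D$ by Montel's theorem. Call $\mathbf p$ {\em large} if this function vanishes identically. The constant sequence $(m,\T)$ is large. We apply the operations of $\frakD$ to sequences termwise. By \eqref{e:split} and the identity theorem,
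\begin{equation}\label{e:prime}
\text{if $\mathbf p$ is large and $\mathbf q$ is arbitrary, then $\mathbf p\wedge\mathbf q$ or $\mathbf p\wedge\mathbf q^c$ is large.}
\end{equation}

Let $\mathbf H$ be the ultrapower of $\calH$, that is, the Hilbert space of classes $[x_n]$ of bounded sequences with norm $\lim_\calU\|x_n\|$. The contractions $T_n:=\gamma_n^{-1}(T)$ have defect indices $N$. They induce a contraction $\mathbf T$ on $\mathbf H$ with defect indices at most $N$. Consequently, $\ker\mathbf T$ and $\ker(\mathbf T^*-\frac12)=\ker b_{1/2}(\mathbf T)^*$ have dimension at most $N$. Put
\begin{align*}
E(\mathbf p)&:=\{[y_n] : y_n\in R(p_n)\}\cap\ker\mathbf T,\\
E_*(\mathbf p)&:=\{[x_n] : x_n\in Q(p_n)\}\cap\ker(\mathbf T^*-\tfrac12).
\end{align*}
For $\la\in\D$, the operator $b_\la(T_n)$ is a unimodular multiple of $b_{\gamma_n(\la)}(T)$. Hence Lemma \ref{l:small}, applied at $\gamma_n(0)$ and $\gamma_n(\frac12)$, shows that both spaces are nonzero whenever $\mathbf p$ is large.

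Choose a large $\mathbf p$ for which $\dim E(\mathbf p)+\dim E_*(\mathbf p)$ is minimal. Take unit vectors $[y_n]\in E(\mathbf p)$ and $[x_n]\in E_*(\mathbf p)$, and let $Z_n:=\ip{\,\cdot\,}{x_n}y_n$. The norm of
$$
Z_nT_n-T_nZ_n=\ip{\,\cdot\,}{T_n^*x_n}y_n-\ip{\,\cdot\,}{x_n}T_ny_n
$$
tends to $1/2$ along $\calU$. Every element of $\{T\}'$ commutes with the contraction $T_n$, so
\begin{equation}\label{e:far}
\lim\nolimits_\calU\dist(Z_n,\{T\}')\ge1/4.
\end{equation}

Now choose hyperinvariant subspaces $M_n$ with
$$
\beta(Z_n,\{T\}')\le2\,\|(I-P_{M_n})y_n\|\,\|P_{M_n}x_n\|,
$$
and let $q_n$ correspond to $M_n$ as in Lemma \ref{l:dichotomy}. If $\mathbf p\wedge\mathbf q$ is large, then \eqref{e:monotone} and the minimality of $\mathbf p$ give $E(\mathbf p\wedge\mathbf q)=E(\mathbf p)$. So $[y_n]$ has a representative whose terms lie in $R(q_n)\subset M_n$, and $\lim_\calU\|(I-P_{M_n})y_n\|=0$. Otherwise $\mathbf p\wedge\mathbf q^c$ is large by \eqref{e:prime}, and $E_*(\mathbf p\wedge\mathbf q^c)=E_*(\mathbf p)$. Then $[x_n]$ has a representative whose terms lie in $Q(q_n^c)\subset M_n^\perp$, and $\lim_\calU\|P_{M_n}x_n\|=0$. In both cases $\lim_\calU\beta(Z_n,\{T\}')=0$. Together with \eqref{e:far}, this contradicts hyperreflexivity.
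\end{proof}

For inner functions, conditions of the type \eqref{e:dense} are known to describe finite products of interpolating Blaschke products; see, e.g., \cite{gm}. We derive what we need directly, using the familiar device of grouping zeros into clusters (cf.\ \cite[Lec.\ IX]{n}).

\begin{lem}\label{l:blocks}
If \eqref{e:dense} holds, then $T$ is similar to the orthogonal sum of a unitary operator and at most countably many matrices of bounded size.
\end{lem}
\begin{proof}
By \eqref{e:dense}, every nontangential limit of $md_{\rm o}$ has modulus at least $c$. A nonconstant singular inner function has nontangential limit zero at some point. Hence $m$ is a Blaschke product. Also $|d|\ge c$ a.e.\ on $\T$, so that $1/d_{\rm o}\in H^\infty$ and $\Theta^{-1}$ is bounded on $\T$. In particular, $\Theta H^2(\C^N)$ is closed. Let $T_0$ be the compression of the shift to $\calH_0:=H^2(\C^N)\ominus\Theta H^2(\C^N)$. The bounded operator
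$$
\calK\to\calH_0\oplus\ol{\Delta L^2(\C^N)},\qquad f\oplus g\mapsto P_{\calH_0}f\oplus(g-\Delta\Theta^{-1}f),
$$
is onto and has kernel $\calG$. It intertwines multiplication by $z$ with $T_0\oplus U_0$, where $U_0$ is the unitary operator of multiplication by $z$ on the second summand. Its restriction to $\calH$ is therefore a similarity between $T$ and $T_0\oplus U_0$. By \eqref{e:Omega}, $m(T_0)=0$. If $m$ is constant, we are done.

Otherwise, note that a $\rho$-disk of radius $1/2$ has $\rho$-diameter $4/5$. If it contains $\ell$ zeros of $m$, counted with multiplicity, then $(4/5)^\ell\ge c$ by \eqref{e:dense}. So $\ell\le n$ for a fixed integer $n\ge1$. Join two zeros if their $\rho$-distance is less than $\eta:=1/(2n)$, and call the connected components clusters. A connected set of at most $n+1$ points lies in a disk of radius $1/2$. Hence each cluster contains at most $n$ zeros. Let $m=\prod_jm_j$ be the corresponding factorization into Blaschke products of degree at most $n$.

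Consider any splitting $m=B_1B_2$ into products of the $m_j$. Given $w\in\D$, one of the two factors has no zero within $\rho$-distance $\eta/2$ of $w$. By \eqref{e:dense}, this factor has modulus at least $c$ somewhere within distance $1/2$ of $w$. After moving $w$ to the origin, the theorems of Montel and Hurwitz show that its modulus at $w$ is at least some $c'=c'(c,\eta)>0$. Thus $|B_1|+|B_2|\ge c'$ on $\D$. The corona theorem gives $B_1g_1+B_2g_2=1$ with $\|g_i\|_\infty\le C$, where $C$ does not depend on the splitting. Then $(B_2g_2)(T_0)$ is the projection onto $\ker B_1(T_0)$ along $\ker B_2(T_0)$, and its norm is at most $C$.

Put $\calH_j:=\ker m_j(T_0)$ for $j\ge1$. For finite sums with $x_j\in\calH_j$ we have shown that $\|\sum_j\pm x_j\|\le2C\|\sum_jx_j\|$ for all signs. Averaging over the signs, we see that $\|\sum_jx_j\|^2$ is comparable to $\sum_j\|x_j\|^2$. The operators $(\prod_{j>k}m_j)(T_0)$ have range in $\calH_1+\cdots+\calH_k$ and tend weakly to $I$. So the spaces $\calH_j$ span $\calH_0$, and $T_0$ is similar to $\bigoplus_jT_0|_{\calH_j}$. Finally, $P_{\calH_0}$ followed by the projection onto $\calH_j$ maps $H^2(\C^N)$ onto $\calH_j$ and annihilates $m_jH^2(\C^N)$. Hence $\dim\calH_j\le nN$.
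\end{proof}

We can now put the pieces together. From here on, $T$ may have a unitary part.

\begin{thm}\label{t:main}
For a contraction $T$ with finite defect indices and $\sigma(T)\ne\ol\D$, the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\{T\}'$ is hyperreflexive.
\item[{\rm(ii)}] $T$ is similar to a normal operator.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{l:basic}(a),(c) shows that (ii) implies (i). Assume (i). By Lemma \ref{l:basic}(d) we may discard the unitary part of $T$. By Proposition \ref{p:nolimit} and Lemma \ref{l:blocks}, $T$ is then similar to $U_0\oplus\bigoplus_jA_j$, where $U_0$ is unitary and the $A_j$ are matrices of bounded size. Lemma \ref{l:basic}(a),(d) gives $\sup_j\kappa(\{A_j\}')<\infty$. By Proposition \ref{p:matrices} there are matrices $V_j$ with $\|V_j\|=1$ and $\sup_j\|V_j^{-1}\|<\infty$ such that each $V_j^{-1}A_jV_j$ is diagonal. This proves (ii).
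\end{proof}

For a cyclic $C_0$-contraction one has $\calW(T)=\{T\}'$; see \cite[Ch.\ III.2 and IV.1]{b}. This gives the following consequence.

\begin{cor}\label{c:cyclic}
A cyclic $C_0$-contraction with finite defect indices is hyperreflexive if and only if it is similar to a normal operator.
\end{cor}

\section{Compressed shifts and Jordan operators}\label{s:jordan}
In this section it is convenient to replace operators by bilinear forms. The map $C_\theta g:=\theta\ol{zg}$ is a conjugation on $K_\theta$. For $X\in L(K_\theta)$ put
$$
\Phi_X(f,g):=\ip{XP_\theta f}{C_\theta P_\theta g},\qquad f,g\in H^2.
$$
This identifies $L(K_\theta)$ isometrically with the bounded bilinear forms on $H^2$ that vanish whenever one argument lies in $\theta H^2$. By Theorem \ref{t:sarason}, $\calW(S(\theta))$ corresponds to the forms
\begin{equation}\label{e:hankel}
\Phi_{u(S(\theta))}(f,g)=\int_\T ufg\,z\ol\theta,\qquad u\in H^\infty.
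\end{equation}
All of these vanish at $(f,g)$ if and only if $fg\in\theta H^1$. Therefore
\begin{equation}\label{e:beta}
\beta(X,\calW(S(\theta)))=\sup\{|\Phi_X(f,g)| : \|f\|,\|g\|\le1,\ fg\in\theta H^1\}.
\end{equation}

\begin{thm}\label{t:scalar}
For an inner function $\theta$ the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $S(\theta)$ is hyperreflexive.
\item[{\rm(ii)}] $\theta$ is an interpolating Blaschke product.
\end{enumerate}
If they hold and $\delta=\delta(\theta)$, then $(5\delta)^{-1}\le\kappa(S(\theta))\le C\delta^{-1}\log(e/\delta)$ with an absolute constant $C$.
\end{thm}
\begin{proof}
We may assume that $\theta$ is nonconstant. The operator $S(\theta)$ has defect indices one and $\sigma(S(\theta))\ne\ol\D$. So the equivalence follows from Theorems \ref{t:main}, \ref{t:sarason}, and \ref{t:interp}(a).

\smallskip
{\it The lower bound.} Let $\la$ be a zero of $\theta$ and $\delta_\la:=|(\theta/b_\la)(\la)|$. Since $k_\la\in K_\theta$, the form
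$$
\Phi(f,g):=\ip{P_\theta f}{b_\la k_\la}\ip{g}{k_\la}
$$
equals $\Phi_X$ for some $X\in L(K_\theta)$. From $|\ip{\theta h}{b_\la k_\la}|=\delta_\la|\ip h{k_\la}|$, $h\in H^2$, we get $\|(I-P_\theta)b_\la k_\la\|=\delta_\la$.

Let $\|f\|,\|g\|\le1$ and $fg\in\theta H^1$. If $g(\la)=0$, then $\Phi(f,g)=0$. Otherwise $f=b_\la f_1$ with $f_1g\in(\theta/b_\la)H^1$, and
$$
|\ip f{b_\la k_\la}\ip g{k_\la}|=(1-|\la|^2)|(f_1g)(\la)|\le\delta_\la\|f_1g\|_1\le\delta_\la.
$$
Hence $\beta(X,\calW(S(\theta)))\le2\delta_\la$. Each form \eqref{e:hankel} takes the same value at $(b_\la k_\la,k_\la)$ and at $(k_\la,b_\la k_\la)$, while $\Phi$ takes the values $1-\delta_\la^2$ and $0$. So $\dist(X,\calW(S(\theta)))\ge(1-\delta_\la^2)/2$. It follows that $\kappa(S(\theta))\ge\max\{1,(1-\delta^2)/(4\delta)\}\ge1/(5\delta)$.

\smallskip
{\it The upper bound.} We work with $S(\theta)^*$, which has the same distance constant. The letter $C$ stands for various absolute constants. By repeated use of Theorem \ref{t:interp}(c) we write $\theta=B_1\cdots B_r$, where $r\le2\log(e/\delta)$ and $\delta(B_l)\ge1/e$. Let $\Lambda_l$ be the zero set of $B_l$. By Theorem \ref{t:interp}(b), the eigenvectors $(k_\la)_{\la\in\Lambda_l}$ of $S(B_l)^*=S(\theta)^*|_{K_{B_l}}$ form a Riesz basis of $K_{B_l}$ with absolute bounds. So $\kappa(S(B_l)^*)\le C$ by Lemma \ref{l:basic}(a),(c) and Theorem \ref{t:sarason}.

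Let $X\in L(K_\theta)$ and $\beta:=\beta(X,\calW(S(\theta)^*))$. The compression $X_l$ of $X$ to $K_{B_l}$ differs from $X|_{K_{B_l}}$ by at most $\beta$, and $\beta(X_l,\calW(S(B_l)^*))\le\beta$. Hence there are scalars $c_\la$ such that, for all finitely supported $(a_\la)$ and all $l$,
\begin{equation}\label{e:piece}
\Big\|\sum_{\la\in\Lambda_l}a_\la(X-c_\la)k_\la\Big\|\le C\beta\Big(\sum_{\la\in\Lambda_l}|a_\la|^2\Big)^{1/2}.
\end{equation}
The $c_\la$ are bounded, and the kernels at all zeros of $\theta$ form a Riesz basis of $K_\theta$. So $Dk_\la:=c_\la k_\la$ defines an operator $D\in\{S(\theta)^*\}'=\calW(S(\theta)^*)$.

Let $f=\sum_\la a_\la k_\la$ be a finite sum over zeros of $\theta$. Since $C_\theta k_\la=(\theta/b_\la)k_\la$ vanishes at all other zeros, we have $\delta_\la|a_\la|=|\ip f{C_\theta k_\la}|=|\ip{C_\theta f}{k_\la}|$. Thus $\sum_{\la\in\Lambda_l}|a_\la|^2\le C\delta^{-2}\|f\|^2$ for each $l$. Summing \eqref{e:piece} over $l$ gives $\|X-D\|\le Cr\beta/\delta$.
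\end{proof}

Christensen, Hasannasab, and Philipp \cite{chp} proved that if $T\in L(\calH)$, $\dim\calH=\infty$, and an orbit $(T^nf_0)_{n\ge0}$ is a frame for $\calH$, then $T$ is similar to the unilateral shift when the frame is a Riesz basis, and to some $S(\theta)$ otherwise. Together with Lemma \ref{l:basic}(a), Corollary \ref{c:cyclic}, and the hyperreflexivity of the shift \cite{d}, this gives the following statement.

\begin{cor}
Let $T\in L(\calH)$, $\dim\calH=\infty$, and let $(T^nf_0)_{n\ge0}$ be a frame for $\calH$. Then $T$ is hyperreflexive if and only if the frame is a Riesz basis or $T$ is similar to a normal operator.
\end{cor}

To pass to Jordan operators we need an estimate that holds for every inner function. In the terminology of \cite{kp}, it says that $\calW(S(\theta))$ is $2$-hyperreflexive with an absolute constant. The proof combines two standard tools, randomization and division by an outer function.

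\begin{lem}\label{l:two}
Let $\theta$ be inner, $X\in L(K_\theta)$, and $\gamma\ge0$. Assume that
$$
|\Phi_X(f,g)-\Phi_X(f',g')|\le\gamma\big(\|f\|\|g\|+\|f'\|\|g'\|\big)
$$
for all $f,g,f',g'\in H^2$ with $fg=f'g'$. Then $\dist(X,\calW(S(\theta)))\le(1+\sqrt2)\gamma$.
\end{lem}
\begin{proof}
By trace class duality and \eqref{e:hankel}, the distance is the supremum of $|\sum_i\Phi_X(f_i,g_i)|$ over all sequences in $H^2$ with
$$
\sum_i\|f_i\|^2\le1,\qquad\sum_i\|g_i\|^2\le1,\qquad\sum_if_ig_i\in\theta H^1.
$$
Fix such sequences, with some $g_i\ne0$. Let $G$ be outer with $|G|^2=\sum_i|g_i|^2$ on $\T$, so that $\|G\|\le1$. Let $\zeta_i$ be independent random variables, uniformly distributed on $\T$, and put
$$
f:=\sum_i\zeta_if_i,\qquad g:=\sum_i\ol{\zeta_i}g_i,\qquad h:=fg/G.
$$
Almost everywhere on $\T$ we have
$$
\E|fg|^2=\sum_{i\ne j}|f_i|^2|g_j|^2+\Big|\sum_if_ig_i\Big|^2\le2|G|^2\sum_i|f_i|^2.
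$$
So $\E\|h\|^2\le2$. Since $h$ is in the Smirnov class, $h\in H^2$ almost surely. Moreover, $\E h=G^{-1}\sum_if_ig_i\in\theta H^2$, whence $\E\,\Phi_X(h,G)=0$. As $fg=hG$, we conclude that
$$
\Big|\sum_i\Phi_X(f_i,g_i)\Big|=\big|\E\big(\Phi_X(f,g)-\Phi_X(h,G)\big)\big|\le\gamma\,\E\big(\|f\|\|g\|+\|h\|\big)\le(1+\sqrt2)\gamma.
$$
This proves the lemma.
\end{proof}

\begin{thm}\label{t:jordan}
Let $J=\bigoplus_{i\ge1}S(\theta_i)$ be a Jordan operator and $\omega:=\theta_1/\theta_2$. Then
$$
\tfrac12\,\kappa(S(\omega))\le\kappa(J)\le23\,\kappa(S(\omega)).
$$
In particular, $J$ is hyperreflexive if and only if $\omega$ is an interpolating Blaschke product.
\end{thm}
\begin{proof}
An element of $\calW(J)$ is block diagonal, and its blocks are intertwined by the surjections $P_{\theta_i}:K_{\theta_1}\to K_{\theta_i}$. So Theorem \ref{t:sarason} gives $\calW(J)=\{u(J):u\in H^\infty\}$. For $v\in H^\infty$, the operator $(v\theta_2)(J)$ vanishes on all summands except the first, where its form is
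$$
\Gamma_v(f,g):=\int_\T vfg\,z\ol\omega.
$$
This is also the form of $v(S(\omega))$.

\smallskip
{\it The upper bound.} Assume that $\kappa(S(\omega))<\infty$. Consider first a block diagonal operator $X=\bigoplus_iX_i$. Write $\beta:=\beta(X,\calW(J))$ and $\Phi_i:=\Phi_{X_i}$. If $i<j$ and $fg=(\theta_i/\theta_j)f'g'$, then
\begin{equation}\label{e:compare}
|\Phi_i(f,g)-\Phi_j(f',g')|\le\beta\big(\|f\|\|g\|+\|f'\|\|g'\|\big).
\end{equation}
Indeed, we may assume that $\|f\|=\|g\|$ and $\|f'\|=\|g'\|$. By \eqref{e:hankel}, the vectors
$$
x=P_{\theta_i}f\oplus P_{\theta_j}f',\qquad y=C_{\theta_i}P_{\theta_i}g\oplus(-C_{\theta_j}P_{\theta_j}g')
$$
in $K_{\theta_i}\oplus K_{\theta_j}$ satisfy $y\perp\calW(J)x$, and \eqref{e:compare} follows from $|\ip{Xx}y|\le\beta\|x\|\|y\|$.

Let $fg=f'g'$ with, say, $\|f\|\|g\|\le\|f'\|\|g'\|$. Comparing both $\Phi_2(f,g)$ and $\Phi_2(f',g')$ with $\Phi_1(\omega f,g)$, we see that $X_2$ satisfies the hypothesis of Lemma \ref{l:two} with $\gamma=2\beta$. Subtracting an element of $\calW(J)$ from $X$ does not change $\beta$, so we may assume that $\|\Phi_2\|\le5\beta$. For $j\ge3$, comparing $\Phi_j(f,g)$ with $\Phi_2((\theta_2/\theta_j)f,g)$ then gives $\|\Phi_j\|\le7\beta$.

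If $fg\in\omega H^1$, we can factor $fg=\omega f'g'$ with $\|f'\|\|g'\|=\|fg\|_1\le\|f\|\|g\|$. Hence \eqref{e:compare} yields
\begin{equation}\label{e:first}
|\Phi_1(f,g)|\le7\beta\|f\|\|g\|\qquad\text{whenever }fg\in\omega H^1.
\end{equation}
The form $\Psi(f,g):=\Phi_1(P_\omega f,P_\omega g)$ belongs to an operator on $K_\omega$, and
$$
\Phi_1(f,g)-\Psi(f,g)=\Phi_1(f-P_\omega f,g)+\Phi_1(P_\omega f,g-P_\omega g).
$$
So $\|\Phi_1-\Psi\|\le14\beta$ by \eqref{e:first}. Since $fg\in\omega H^1$ implies $(P_\omega f)(P_\omega g)\in\omega H^1$, it follows from \eqref{e:first} and \eqref{e:beta} that $\|\Psi-\Gamma_v\|\le7\kappa(S(\omega))\beta$ for some $v\in H^\infty$. Altogether,
$$
\|X-(v\theta_2)(J)\|\le\big(14+7\kappa(S(\omega))\big)\beta.
$$
For general $X$ we apply Lemma \ref{l:basic}(b) and obtain $\kappa(J)\le16+7\kappa(S(\omega))\le23\,\kappa(S(\omega))$.

\smallskip
{\it The lower bound.} Let $Y\in L(K_\omega)$. Let $X_1\in L(K_{\theta_1})$ be the operator with the same form as $Y$, and put $X:=X_1\oplus0$. Suppose that $x=(f_i)$ and $y=(C_{\theta_i}g_i)$ satisfy $y\perp\calW(J)x$. Then $\Gamma_v(f_1,g_1)=0$ for all $v$, that is, $f_1g_1\in\omega H^1$. Hence $\beta(X,\calW(J))\le\beta(Y,\calW(S(\omega)))$.

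If $\|X-u(J)\|=t$, then $\|u(S(\theta_2))\|\le t$. By Theorem \ref{t:sarason}, $u=u_0+v\theta_2$ with $\|u_0\|_\infty\le t$. Therefore $\|Y-v(S(\omega))\|=\|X-(v\theta_2)(J)\|\le2t$. This proves $\kappa(S(\omega))\le2\kappa(J)$.
\end{proof}

\begin{rem}
Two points are not decided here. We do not know whether the logarithm in Theorem \ref{t:scalar} is needed. Also, for a non-cyclic $C_0$-contraction with finite defect indices which is not similar to a Jordan operator, our criterion concerns $\{T\}'$ and not $\calW(T)$.
\end{rem}

\section{Construction of an example with infinite defect}\label{s:example}
We finally show that Theorem \ref{t:main} and Corollary \ref{c:cyclic} depend on the defect having finite rank. The building blocks are badly conditioned bases whose diagonal algebras have bounded distance constants. For $a\in\C^n$ let $|a|$ be the Euclidean norm and $s(a):=\sum_ja_j$. Let $E_n$ be the space $\C^n$ with the Hilbert norm
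$$
\|a\|^2:=|a|^2+|s(a)|^2,
$$
and let $\calD_n\subset L(E_n)$ be the algebra of diagonal matrices.

\begin{lem}\label{l:basis}
We have $\kappa(\calD_n)\le7$ for all $n$, while $\calD_{2k}$ contains an idempotent of norm at least $\sqrt{k/2}$.
\end{lem}
\begin{proof}
Let $X\in L(E_n)$ and $\beta:=\beta(X,\calD_n)$. Subtracting a diagonal matrix, we may assume that $X$ has zero diagonal. For $\sigma\subset\{1,\ldots,n\}$ let $D_\sigma$ be the coordinate projection onto $\sigma$. Its range is invariant under $\calD_n$, so $|(I-D_\sigma)XD_\sigma a|\le\beta\|D_\sigma a\|$. For a uniformly random $\sigma$ we have
$$
X=4\,\E\,(I-D_\sigma)XD_\sigma,\qquad\E\|D_\sigma a\|^2=\tfrac34|a|^2+\tfrac14|s(a)|^2\le\|a\|^2.
$$
Hence $|Xa|\le4\beta\|a\|$.

The line through the $j$th basis vector $e_j$ is invariant, so $\|Xe_j-c_je_j\|\le\sqrt2\beta$ for some $c_j$. Looking at the $j$th coordinate, we get $|c_j|\le\sqrt2\beta$, and then $|s(Xe_j)|\le2\sqrt2\beta$. Let $D\in\calD_n$ have the entries $s(Xe_j)$. Then $s((X-D)a)=0$ for all $a$, and therefore
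$$
\|(X-D)a\|=|(X-D)a|\le(4+2\sqrt2)\beta\|a\|\le7\beta\|a\|.
$$

For the last claim, let $a\in E_{2k}$ have $k$ entries $1$ followed by $k$ entries $-1$. Then $\|a\|=\sqrt{2k}$ and $\|D_{\{1,\ldots,k\}}a\|\ge k$.
\end{proof}

\begin{thm}\label{t:example}
Let $(t_j)_{j\ge1}$ be any sequence of positive numbers. There is a cyclic $C_0$-contraction $T$, not similar to a normal operator, such that $\calW(T)=\{T\}'$, $\kappa(T)\le9$, and $I-T^*T$ is compact with $j$th largest eigenvalue at most $t_j$.
\end{thm}
\begin{proof}
Choose $A_k\in\calD_{2k}$ with distinct real entries and $\|A_k\|\le1/2$. Choose positive numbers $\eps_k$ with $\eps_1\le1/2$, $\eps_{k+1}\le\eps_k/4$, and $3\eps_k\le t_j$ for $j\le k(k+1)$. On $\bigoplus_{k\ge1}E_{2k}$ define
$$
T:=\bigoplus_{k\ge1}T_k,\qquad T_k:=(1-\eps_k)I+\eps_kA_k.
$$
Then $\|T_k\|<1$ and $\|I-T_k^*T_k\|\le3\eps_k$, which gives the claim about $I-T^*T$. The eigenvalues $\la$ of $T_k$ satisfy $\eps_k/2\le1-\la\le3\eps_k/2$. So the eigenvalues of $T$ are simple and form the zero set of a Blaschke product $B$. We have $B(T)=0$, so that $T$ is a $C_0$-contraction.

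Each operator $(B/b_\la)(T)$ is a nonzero multiple of the coordinate projection belonging to $\la$. It follows that $\calW(T)$ and $\{T\}'$ both consist of all bounded operators $\bigoplus_kD_k$ with $D_k\in\calD_{2k}$, and that every vector without zero coordinates is cyclic. Lemmas \ref{l:basic}(b) and \ref{l:basis} give $\kappa(T)\le2+7$. By Lemma \ref{l:basis}, the Riesz projections of $T$ for finite sets of eigenvalues are not uniformly bounded. Hence $T$ is not similar to a normal operator.
\end{proof}

\appendix

\section{The functional model}\label{ap:model}
The following facts are contained in \cite[Ch.\ III and VI]{nf}. Let $T$ be a completely non-unitary contraction with finite defect indices. Its characteristic function $\Theta$ is a contractive analytic matrix function on $\D$, and $\Theta(w)$ is invertible exactly when $w\notin\sigma(T)$. So if $\sigma(T)\ne\ol\D$, then both defect indices equal some $N$ and $\det\Theta\not\equiv0$. Put $\Delta:=(I-\Theta^*\Theta)^{1/2}$ on $\T$ and
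$$
\calK:=H^2(\C^N)\oplus\ol{\Delta L^2(\C^N)},\qquad\calG:=\{\Theta h\oplus\Delta h : h\in H^2(\C^N)\}.
$$
Then $T$ is unitarily equivalent to the compression of multiplication by $z$ to $\calH=\calK\ominus\calG$. In this model, $u(T)P_\calH x=P_\calH(ux)$ for $u\in H^\infty$ and $x\in\calK$. One has $u(T)\in\calW(T)$ and $u(T)^*=\wt u(T^*)$. The contraction $b_w(T)$ has the same defect indices as $T$, and its restriction to its defect space has the same singular values as $\Theta(w)$.

A completely non-unitary contraction $A$ is a {\em $C_0$-contraction} if $u(A)=0$ for some nonzero $u\in H^\infty$. These $u$ are the multiples of an inner function $m_A$, the {\em minimal function}. The two defect indices of such an $A$ coincide. If they are finite, then the characteristic function $\Theta_A$ is inner and $m_A$ divides $\det\Theta_A$. Thus $|\det\Theta_A(w)|\le|m_A(w)|$, and considering the smallest singular value of $\Theta_A(w)$ gives the next lemma.

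\begin{lem}\label{l:C0}
Let $A$ be a $C_0$-contraction on a nonzero space such that $I-A^*A$ has rank at most $N$. Then for each $w\in\D$ there is a unit vector $x$ with $\|b_w(A)x\|\le|m_A(w)|^{1/N}$.
\end{lem}

We also use the factorization theorem of Wiener and Masani; see also \cite[Ch.\ V]{nf}.

\begin{thm}[\cite{wm}]\label{t:wm}
Let $W\ge0$ be a bounded measurable $N\times N$ matrix function on $\T$ with $\log\det W\in L^1(\T)$. Then $W=F^*F$ a.e., where $F$ is a bounded analytic $N\times N$ matrix function, $FH^2(\C^N)$ is dense in $H^2(\C^N)$, and $\det F$ is outer.
\end{thm}

\section{Model spaces and interpolating sequences}

\begin{thm}[\cite{s}]\label{t:sarason}
For inner $\theta$ we have $\{S(\theta)\}'=\calW(S(\theta))=\{u(S(\theta)):u\in H^\infty\}$ and $\|u(S(\theta))\|=\min_{v\in H^\infty}\|u-\theta v\|_\infty$.
\end{thm}

For parts (a) and (b) of the last theorem see \cite[Lec.\ VI, VII, and IX]{n}. Part (c) is due to Hoffman and part (d) is Carleson's corona theorem; see \cite[Ch.\ X.1 and VIII.2]{g}.

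\begin{thm}\label{t:interp}\
\begin{itemize}
\item[(a)] $S(\theta)$ is similar to a normal operator if and only if $\theta$ is an interpolating Blaschke product.
\item[(b)] If $B$ is an interpolating Blaschke product with $\delta(B)\ge\delta>0$, then the kernels $k_\la$ with $B(\la)=0$ form a Riesz basis of $K_B$, with bounds depending only on $\delta$.
\item[(c)] Every interpolating Blaschke product $B$ can be written as $B_1B_2$ with $\delta(B_i)\ge\delta(B)^{1/2}$, $i=1,2$.
\item[(d)] If $f_1,f_2$ lie in the unit ball of $H^\infty$ and $|f_1|+|f_2|\ge c>0$ on $\D$, then $f_1g_1+f_2g_2=1$ for some $g_1,g_2\in H^\infty$ whose norms are bounded in terms of $c$ alone.
\end{itemize}
\end{thm}

\begin{thebibliography}{99}

\bibitem{a} W. Arveson, Interpolation problems in nest algebras, J. Funct. Anal. 20 (1975), 208--233.

\bibitem{bn} N.-E. Benamara and N. Nikolski, Resolvent tests for similarity to a normal operator, Proc. London Math. Soc. (3) 78 (1999), 585--626.

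\bibitem{b} H. Bercovici, Operator Theory and Arithmetic in $H^\infty$, Amer. Math. Soc., Providence, RI, 1988.

\bibitem{bfs} H. Bercovici, C. Foia\c s, and B. Sz.-Nagy, Reflexive and hyper-reflexive operators of class $C_0$, Acta Sci. Math. (Szeged) 43 (1981), 5--13.

\bibitem{bbz} R. V. Bessonov, J. Bra\v ci\v c, and M. Zajac, Non-hyperreflexive reflexive spaces of operators, Studia Math. 202 (2011), 65--80.

\bibitem{bo} A. Borel, Linear Algebraic Groups, 2nd ed., Springer, New York, 1991.

\bibitem{c} E. Christensen, Perturbations of operator algebras II, Indiana Univ. Math. J. 26 (1977), 891--904.

\bibitem{chp} O. Christensen, M. Hasannasab, and F. Philipp, Frame properties of operator orbits, Math. Nachr. 293 (2020), 52--66.

\bibitem{d} K. R. Davidson, The distance to the analytic Toeplitz operators, Illinois J. Math. 31 (1987), 265--273.

\bibitem{df} J. A. Deddens and P. A. Fillmore, Reflexive linear transformations, Linear Algebra Appl. 10 (1975), 89--93.

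\bibitem{g} J. B. Garnett, Bounded Analytic Functions, revised 1st ed., Springer, New York, 2007.

\bibitem{gm} P. Gorkin and R. Mortini, Two new characterizations of Carleson--Newman Blaschke products, Israel J. Math. 177 (2010), 267--284.

\bibitem{k} V. V. Kapustin, Reflexivity of operators: general methods and a criterion for almost isometric contractions, Algebra i Analiz 4 (1992), no. 2, 141--160; St. Petersburg Math. J. 4 (1993), 319--335.

\bibitem{kp} K. Kli\'s and M. Ptak, $k$-hyperreflexive subspaces, Houston J. Math. 32 (2006), 299--313.

\bibitem{mp} V. M\"uller and M. Ptak, Hyperreflexivity of finite-dimensional subspaces, J. Funct. Anal. 218 (2005), 395--408.

\bibitem{n} N. K. Nikol'ski\u\i, Treatise on the Shift Operator, Springer, Berlin, 1986.

\bibitem{s} D. Sarason, Generalized interpolation in $H^\infty$, Trans. Amer. Math. Soc. 127 (1967), 179--203.

\bibitem{nf} B. Sz.-Nagy, C. Foias, H. Bercovici, and L. K\'erchy, Harmonic Analysis of Operators on Hilbert Space, 2nd ed., Springer, New York, 2010.

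\bibitem{t} S. Tosaka, A note on the hyperreflexivity constant for certain reflexive algebras, Studia Math. 134 (1999), 203--206.

\bibitem{wm} N. Wiener and P. Masani, The prediction theory of multivariate stochastic processes I, Acta Math. 98 (1957), 111--150.

\bibitem{z} M. Zajac, On reflexivity and hyperreflexivity of some spaces of intertwining operators, Math. Bohem. 133 (2008), 75--83.

\end{thebibliography}

\end{document}
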